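\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\B}{\mathcal B}
\newcommand{\Kinf}{\mathcal K_\infty}
\newcommand{\ua}{\underline\alpha}
\newcommand{\oa}{\overline\alpha}

\title{A Short Proof of Uniform Semiglobal Practical Asymptotic Stability
for Non-autonomous Cascaded Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cascade theorems reduce the stability analysis of a system to that of its parts.
A theorem of Chaillet and Lor\'{\i}a does this for uniform semiglobal practical
asymptotic stability (USPAS), given a Lyapunov function for the driven subsystem
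and a bound on the solutions. We prove it in about a page, from the definitions
and without auxiliary lemmas. One inequality, integrated over one time interval,
yields both stability and attractiveness. The same argument treats uniform
semiglobal asymptotic stability without requiring exponential decay of the
Lyapunov function. The boundedness hypothesis involves an order of limits that is
implicit in the original proof. We make it explicit, and show by a planar example
that the order cannot be reversed.
\end{abstract}

\section{Introduction}

Many control designs lead to a closed loop in which one subsystem drives another
and receives no feedback from it. The basic principle for such cascades is that
asymptotic stability of the two parts, together with boundedness of the solutions,
gives asymptotic stability of the whole. For global properties this is due to
Sontag \cite{SON89} and to Seibert and Su\'arez \cite{SEISUA} in the autonomous
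case, and to Panteley and Lor\'{\i}a \cite{PANLOR} in the time-varying case. See
also \cite{SON03} for converging inputs, and \cite{MSZ,MLP} for reduction theorems
that extend the principle to nested sets.

These results concern one fixed system. Often one has instead a family of systems,
in which a gain can be tuned so that the solutions from a prescribed large ball
approach a prescribed small one, which need not be invariant. Ne\v{s}i\'c and
Lor\'{\i}a \cite{NESLOR} studied discrete-time cascades of this kind, with a
convergence estimate common to the whole family. Chaillet and Lor\'{\i}a \cite{CL}
proved a cascade theorem in continuous time, for uniform semiglobal practical
asymptotic stability (USPAS), in which the estimates and the Lyapunov function may
all change with the two balls.

Their proof is the only one of that theorem known to us. It first rescales the
Lyapunov function, by a construction of Praly and Wang \cite{PRAWAN}, so that it
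decays exponentially, and carries the gradient bound through the rescaling. It
then develops a comparison lemma for differential inequalities that hold outside a
ball. The lemma is applied once for stability and once for attractiveness, and the
two resulting balls are merged in a $\mathcal{KL}$ estimate.

In this paper we dispense with all of these steps. On the annulus where the
Lyapunov inequalities hold, a small input leaves the Lyapunov function decreasing
at least at a \emph{constant} rate. To bound the state at a given time, we follow
the solution backwards for as long as it stays in the annulus. It must reach the
inner sphere, either because it started inside that sphere or because the Lyapunov
function would otherwise exceed its upper bound. The first reason gives stability
and the second gives attractiveness, for the same ball.

The ingredients are classical. Decrease at a constant rate on an annulus underlies
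the theory of ultimate boundedness (see \cite{YOS} and \cite[Section 4.8]{KHA}).
Absorbing a small input in half of the decay is the usual Lyapunov argument for
input-to-state stability \cite{SONISS}, and waiting until the driving state is
small is standard for cascades \cite{SON89}. Our contribution is to arrange these
ideas into a direct proof of the theorem of \cite{CL}. No result of the cited works
is used in our proofs.

Section \ref{sec:def} fixes the terminology. Section \ref{sec:main} states the
theorem and a corollary, and Section \ref{sec:eg} examines the boundedness
hypothesis on an example. The proofs are collected in Section \ref{sec:proofs}, and
Section \ref{sec:concl} concludes.

\section{Definitions and preliminaries}\label{sec:def}

\noindent\textbf{Notation.}
The class $\Kinf$ consists of the continuous, strictly increasing, unbounded
functions $\Rp\to\Rp$ that vanish at zero. The class $\mathcal L$ consists of the
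continuous nonincreasing functions $\Rp\to\Rp$ that tend to zero at infinity. Both
the Euclidean norm and the induced matrix norm are written $|\cdot|$. We set
\[
\B_\delta:=\{x:|x|\leq\delta\},\qquad
\mathcal H(\delta,\Delta):=\{x:\delta\leq|x|\leq\Delta\},\qquad
|x|_\delta:=\max\{|x|-\delta,0\}.
\]
The functions defining our systems are piecewise continuous in time and locally
Lipschitz in the state. The solution with initial state $x_0$ at time $t_0\geq0$ is
written $x(t)$. The definitions below are those of \cite{CL}.

\subsection{Asymptotic stability of balls}

\begin{defin}[UAS of a ball]\label{def:UAS}
Let $\Delta>\delta\geq0$. For the system $\dot x=f(t,x)$, the ball $\B_\delta$ is
\emph{uniformly asymptotically stable} (UAS) on $\B_\Delta$ if there are
$\eta\in\Kinf$ and $\sigma\in\mathcal L$ such that
\[
|x(t)|_\delta\leq\eta(|x_0|)\qquad\text{and}\qquad|x(t)|_\delta\leq\sigma(t-t_0)
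\]
whenever $x_0\in\B_\Delta$ and $t\geq t_0\geq0$. The first bound is called
\emph{uniform stability} and the second \emph{uniform attractiveness}.
\end{defin}

\subsection{Semiglobal practical asymptotic stability}

Now let the system $\dot x=f(t,x,\theta)$ depend on a constant parameter $\theta$.
Its \emph{$\mathcal D$-set} $\mathcal D_f(\delta,\Delta)$ is the set of those
$\theta$ for which $\B_\delta$ is UAS on $\B_\Delta$.

\begin{defin}[USPAS and USAS]
The system is \emph{uniformly semiglobally practically asymptotically stable}
(USPAS) on a parameter set $\Theta$ if $\mathcal D_f(\delta,\Delta)$ meets $\Theta$
for all $\Delta>\delta>0$. It is \emph{uniformly semiglobally asymptotically
stable} (USAS) on $\Theta$ if $\mathcal D_f(0,\Delta)$ meets $\Theta$ for all
$\Delta>0$.
\end{defin}

\section{Stability of cascades}\label{sec:main}

The cascade under study has state $x=(x_1,x_2)\in\R^{n_1}\times\R^{n_2}$, parameter
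$\theta=(\theta_1,\theta_2)\in\Theta_1\times\Theta_2$ and dynamics
\begin{subequations}\label{casc}
\begin{align}
\dot x_1&=f_1(t,x_1,\theta_1)+g(t,x,\theta)x_2,\label{casc:a}\\
\dot x_2&=f_2(t,x_2,\theta_2).\label{casc:b}
\end{align}
\end{subequations}

\begin{thm}[Chaillet and Lor\'{\i}a {\cite[Theorem 1]{CL}}]\label{thm}
If the following four assumptions hold, then \eqref{casc} is USPAS on
$\Theta_1\times\Theta_2$.
\end{thm}

\begin{ass}[Driving subsystem]\label{A1}
Subsystem \eqref{casc:b} has the USPAS property on $\Theta_2$.
\end{ass}

\begin{ass}[Lyapunov function for the driven subsystem]\label{A2}
To each pair $\Delta_1>\delta_1>0$ correspond a parameter
$\theta_1^\star(\delta_1,\Delta_1)\in\Theta_1$, a $C^1$ function
$V_1:\Rp\times\R^{n_1}\to\Rp$, functions $\ua,\oa,\alpha\in\Kinf$ and a continuous
positive nondecreasing function $c$, such that on
$\Rp\times\mathcal H(\delta_1,\Delta_1)$
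\begin{gather}
\ua(|x_1|_{\delta_1})\leq V_1(t,x_1)\leq\oa(|x_1|),\label{V1}\\
\frac{\partial V_1}{\partial t}
+\frac{\partial V_1}{\partial x_1}f_1(t,x_1,\theta_1^\star)\leq-\alpha(|x_1|),
\qquad
\left|\frac{\partial V_1}{\partial x_1}\right|\leq c(|x_1|).\label{V2}
\end{gather}
All these functions may depend on $(\delta_1,\Delta_1)$, subject to
\begin{equation}\label{small}
\lim_{\delta_1\to0}\ua_{\delta_1,\Delta_1}^{-1}\circ\oa_{\delta_1,\Delta_1}(\delta_1)=0
\qquad\text{for each }\Delta_1>0.
\end{equation}
\end{ass}

\begin{ass}[Bound on the interconnection]\label{A3}
For some nondecreasing function $G$, the inequality $|g(t,x,\theta)|\leq G(|x|)$
holds for all $t\geq0$, all $x$ and all $\theta\in\Theta_1\times\Theta_2$.
\end{ass}

\begin{ass}[Bound on the solutions]\label{A4}
There is $\Delta_0>0$ with the following property. To all $\delta_1,\delta_2>0$,
$\Delta_1>\max\{\delta_1,\Delta_0\}$ and $\Delta_2>\delta_2$ correspond a parameter
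$\theta_2^\star\in\mathcal D_{f_2}(\delta_2,\Delta_2)\cap\Theta_2$ and a radius
$\gamma=\gamma(\Delta_1,\Delta_2)\geq0$ such that, for
$\theta=\theta^\star:=(\theta_1^\star(\delta_1,\Delta_1),\theta_2^\star)$,
\begin{equation}\label{bounded}
|x_0|\leq\gamma\quad\Longrightarrow\quad|x(t)|\leq\Delta_1
\quad\text{for all }t\geq t_0\geq0.
\end{equation}
Moreover,
\begin{equation}\label{large}
\lim_{\Delta_1,\Delta_2\to\infty}\gamma=\infty.
\end{equation}
\end{ass}

A footnote in \cite{CL} lets $\gamma$ depend on $\delta_1$ and $\delta_2$ too, and
so do we. One must then say how \eqref{large} is read. The proof in
\cite[Section 5.1.3]{CL} first makes $\gamma$ large by choosing $\Delta_1,\Delta_2$,
and relies on its staying large when $\delta_1$ and then $\delta_2$ are decreased.
We read \eqref{large} in this same order, and ask only that
\begin{equation}\label{large2}
\lim_{\Delta_1,\Delta_2\to\infty}\ \limsup_{\delta_1\to0}\ \limsup_{\delta_2\to0}\
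\gamma=\infty.
\end{equation}
This is exactly \eqref{large} when $\gamma$ does not depend on $\delta_1,\delta_2$,
and it holds whenever \eqref{large} is uniform for small $\delta_1,\delta_2$. If
\eqref{large} were required only for each fixed pair $(\delta_1,\delta_2)$, the
statement would be false: see Section \ref{sec:eg}.

Theorem \ref{thm} is proved in Section \ref{sec:proofthm}.

\begin{rmk}
The proof needs a little less than is assumed. Assumption \ref{A1} enters only
through the parameter $\theta_2^\star$ of Assumption \ref{A4}. The function $G$ may
depend on $\theta_1$, since it is used only after $\theta_1^\star$ has been fixed.
\end{rmk}

The argument also applies when the small balls are reduced to the origin.

\begin{cor}[USAS of cascades]\label{cor}
Let Assumption \ref{A3} hold, and let Assumptions \ref{A2} and \ref{A4} hold with
$\delta_1=\delta_2=0$, condition \eqref{small} being omitted. Then \eqref{casc} is
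USAS on $\Theta_1\times\Theta_2$.
\end{cor}

This variant is announced without proof in \cite[Section 3]{CL}. For time-varying
$f_1$ it is stated there under the stronger requirement that $V_1$ decay
exponentially along the solutions of $\dot x_1=f_1(t,x_1,\theta_1^\star)$. Our
proof is in Section \ref{sec:proofcor}.

\section{Example of a planar cascade}\label{sec:eg}

To see why the order of the limits in \eqref{large2} matters, we add a saturation
and an offset to the familiar finite-escape example $\dot x_1=-x_1+x_1^2x_2$,
$\dot x_2=-x_2$ (cf.\ \cite{SEP}):
\begin{equation}\label{ex}
\dot x_1=-x_1+\min\{x_1^2,\theta_2^{-2}\}\,x_2,\qquad
\dot x_2=-x_2+\theta_2,\qquad\theta_2\in\Theta_2:=(0,1].
\end{equation}
Here $\theta_1$ plays no role and $\Theta_1$ is a single point.

\begin{propos}\label{prop}
System \eqref{ex} satisfies Assumptions \ref{A1}--\ref{A3}. It also satisfies
Assumption \ref{A4} if \eqref{large} is required only for each fixed
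$(\delta_1,\delta_2)$. However, it is not USPAS on $\Theta_1\times\Theta_2$.
\end{propos}

Decreasing $\theta_2$ makes the driving subsystem more accurate, but it also spoils
the bound on the solutions. Condition \eqref{large2} excludes this trade-off. The
details are in Section \ref{sec:proofprop}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proofthm}

Let $\Delta>\delta>0$ be given.

\subsubsection{Choice of the parameters}

By \eqref{large2}, there are $\Delta_1,\Delta_2>\max\{\Delta,\Delta_0\}$ for which
$\limsup_{\delta_1\to0}\limsup_{\delta_2\to0}\gamma>\Delta$. By \eqref{small}, we
can next take $\delta_1>0$ such that $\limsup_{\delta_2\to0}\gamma>\Delta$ and
\begin{equation}\label{d1}
\delta_1+\ua^{-1}\circ\oa(\delta_1)\leq\delta/2.
\end{equation}
This fixes $\theta_1^\star$, $V_1$, $\ua$, $\oa$, $\alpha$ and $c$. Finally, take
$\delta_2>0$ such that $\gamma>\Delta$ and
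\begin{equation}\label{d2}
2\delta_2\leq\delta/2,\qquad
2\delta_2\,c(\Delta_1)G(\Delta_1)\leq\mu:=\alpha(\delta_1)/2.
\end{equation}
This fixes $\theta_2^\star$. From now on $\theta=\theta^\star$. By \eqref{bounded},
every solution starting in $\B_\Delta$ stays in $\B_{\Delta_1}$.

\subsubsection{Uniform stability and attractiveness of the ball}\label{sec:core}

Since $\theta_2^\star\in\mathcal D_{f_2}(\delta_2,\Delta_2)$, Definition
\ref{def:UAS} provides functions $\eta_2$ and $\sigma_2$ for \eqref{casc:b}. Pick
$r\in(0,\delta_1]$ and $T_2\geq0$ with $\eta_2(r)\leq\delta_2$ and
$\sigma_2(T_2)\leq\delta_2$, and put $T:=T_2+\oa(\Delta_1)/\mu$. Let
$x_0\in\B_\Delta$ and $t\geq t_0\geq0$. We claim that $|x(t)|\leq\delta$ in each of
the cases
\[
\text{(S)}\quad|x_0|\leq r,\qquad\qquad\text{(A)}\quad t-t_0\geq T.
\]

Set $t_1:=t_0$ in case (S) and $t_1:=t_0+T_2$ in case (A). Either way,
$|x_2|\leq2\delta_2\leq\delta/2$ on $[t_1,t]$. It therefore suffices to show that
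$|x_1(t)|\leq\delta/2$, and by \eqref{d1} we may suppose that $|x_1(t)|>\delta_1$.

Let $\tau$ be the earliest time in $[t_1,t]$ such that $|x_1|\geq\delta_1$
throughout $[\tau,t]$. On this interval $x_1\in\mathcal H(\delta_1,\Delta_1)$. Hence
\eqref{V2}, Assumption \ref{A3} and \eqref{d2} give, almost everywhere along the
solution,
\[
\dot V_1\leq-\alpha(\delta_1)+2\delta_2\,c(\Delta_1)G(\Delta_1)\leq-\mu.
\]
Integrating over $[\tau,t]$ and using \eqref{V1} at both ends, we obtain
\begin{equation}\label{key}
0<\ua\bigl(|x_1(t)|-\delta_1\bigr)\leq\oa\bigl(|x_1(\tau)|\bigr)-\mu(t-\tau).
\end{equation}
If $|x_1(\tau)|>\delta_1$, then $\tau=t_1$, by continuity and the minimality of
$\tau$. In case (S) this contradicts $|x_0|\leq r\leq\delta_1$. In case (A) it
contradicts \eqref{key}, whose right-hand side is then at most
$\oa(\Delta_1)-\mu(T-T_2)=0$. So $|x_1(\tau)|=\delta_1$, and \eqref{key} and
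\eqref{d1} yield
\[
|x_1(t)|\leq\delta_1+\ua^{-1}\circ\oa(\delta_1)\leq\delta/2,
\]
which proves the claim.

Thus $|x(t)|_\delta$ never exceeds $\Delta_1$, and it vanishes unless $|x_0|>r$ and
$t-t_0<T$. Consequently,
\begin{equation}\label{KL}
|x(t)|_\delta\leq K|x_0|e^{-(t-t_0)},\qquad K:=\Delta_1e^{T}/r,
\end{equation}
for all $x_0\in\B_\Delta$ and $t\geq t_0\geq0$. Definition \ref{def:UAS} is
satisfied with $\eta(s)=Ks$ and $\sigma(s)=K\Delta e^{-s}$, so $\B_\delta$ is UAS on
$\B_\Delta$. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:proofcor}

Given $\Delta>0$, choose $\Delta_1,\Delta_2>\max\{\Delta,\Delta_0\}$ with
$\gamma>\Delta$. This already fixes $\theta^\star$, $V_1$, $\ua$, $\oa$, $\alpha$
and $c$. For any $\delta\in(0,\Delta)$ we can therefore find
$\delta_1,\delta_2>0$ satisfying \eqref{d1} and \eqref{d2} without changing
$\theta^\star$. Since $|\cdot|_{\delta_i}\leq|\cdot|$, the bounds \eqref{V1} and
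\eqref{V2} hold for this $\delta_1$, and
$\theta_2^\star\in\mathcal D_{f_2}(\delta_2,\Delta_2)$. Section \ref{sec:core} then
gives \eqref{KL} with a constant $K=K_\delta$. As $\delta$ is arbitrary, the
solutions starting in $\B_\Delta$ satisfy
\[
|x(t)|\leq\kappa\bigl(|x_0|e^{-(t-t_0)}\bigr),\qquad
\kappa(s):=s+\inf_{0<\delta<\Delta}(\delta+K_\delta s).
\]
The infimum is a finite, concave, nondecreasing function of $s\geq0$, hence
continuous for $s>0$. It vanishes at $s=0$ and tends to zero as $s\to0$. So
$\kappa\in\Kinf$, and the origin is UAS on $\B_\Delta$ with $\eta=\kappa$ and
$\sigma(s)=\kappa(\Delta e^{-s})$. \qed

\subsection{Proof of Proposition \ref{prop}}\label{sec:proofprop}

The second equation of \eqref{ex} gives
$|x_2(t)|\leq|x_2(t_0)|e^{-(t-t_0)}+\theta_2$. Hence
$\theta_2^\star:=\min\{\delta_2,1\}$ belongs to
$\mathcal D_{f_2}(\delta_2,\Delta_2)$ for every $\Delta_2>\delta_2$, and Assumption
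\ref{A1} holds. Assumptions \ref{A2} and \ref{A3} hold with $V_1=x_1^2$,
$\ua(s)=\oa(s)=\alpha(s)=G(s)=s^2$ and $c(s)=2s+1$.

The interconnection term is at most $M:=\theta_2^{-2}(|x_0|+1)$ in absolute value.
It follows that $|x_1(t)|\leq\max\{|x_0|,M\}=M$ and $|x(t)|\leq2M$. Moreover, if
$x_0=0$ then $x_1\equiv0$ and $|x(t)|\leq1$. So \eqref{bounded} holds with
$\Delta_0=1$ and
\[
\gamma=\max\bigl\{0,\ \tfrac12(\theta_2^\star)^2\Delta_1-1\bigr\}.
\]
For fixed $\delta_2$, this radius is continuous in $\Delta_1$ and tends to infinity
with it.

On the other hand, for any $\theta_2\in(0,1]$ the functions
\[
x_1(t)=\frac1{\theta_2+e^{-t}},\qquad x_2(t)=\theta_2+2e^{-t},\qquad t\geq0,
\]
solve \eqref{ex}, because $x_1^2<\theta_2^{-2}$ and
$-x_1+x_1^2x_2=x_1^2e^{-t}=\dot x_1$. This solution starts in $\B_4$ and converges
to $(1/\theta_2,\theta_2)$, a point of norm at least $\sqrt2$. Hence no admissible
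parameter makes $\B_1$ uniformly attractive on $\B_4$. \qed

\section{Conclusion}\label{sec:concl}

Once the radii are chosen in the right order, the cascade theorem of Chaillet and
Lor\'{\i}a follows from the single estimate \eqref{key}. Neither a rescaled
Lyapunov function nor a comparison lemma is needed, and stability and
attractiveness are obtained together. The same estimate covers USAS cascades. The
planar example shows that the theorem fails if the bound on the solutions is
allowed to deteriorate freely as the accuracy of the driving subsystem improves.

\end{document}
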